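\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\bG}{\mathbf G}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Explicit Embedding Theorem]{An Explicit Embedding of Analytic Quasi-Periodic Cocycles into Analytic Quasi-Periodic Linear Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we give a short proof of the local embedding theorem of You and Zhou, which realizes an analytic quasi-periodic cocycle near a constant as the Poincar\'e map of an analytic quasi-periodic linear system near a constant. The system is written down explicitly, by means of one infinite product and one series. No homological equation, normal form or implicit function theorem is needed. The formula works in every matrix Lie algebra, keeps the constant part, and gives a linear estimate. Since it requires no smallness, it also embeds every analytic cocycle homotopic to the identity.
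\end{abstract}

\maketitle

\section{Motivations and main results}

Let $\cG\subset gl(m,\C)$ be a real Lie algebra of matrices, for instance $sl(n,\R)$, $sp(2n,\R)$, $o(n)$, $u(n)$ or $so(n)$. Let $\T=\R/\Z$ and $\mu\in\R^{d-1}$. We study quasi-periodic linear systems
\begin{equation}\label{system}
\left\{\begin{array}{l}\dot y=B(\theta)y\\ \dot\theta=\omega=(1,\mu),\end{array}\right.
\end{equation}
where $B:\T^d\to\cG$, and we write $(\omega,B)$ for such a system. For $\phi\in\T^{d-1}$, let $\Phi^t(\phi)$ solve
\[
\frac{d}{dt}\Phi^t(\phi)=B(t,\phi+t\mu)\Phi^t(\phi),\qquad \Phi^0(\phi)=I.
\]
The \emph{Poincar\'e map} of \eqref{system} is the quasi-periodic cocycle
\[
(\mu,\cA):(\phi,y)\mapsto(\phi+\mu,\cA(\phi)y),\qquad \cA=\Phi^1.
\]
The embedding problem is to find $B$ when $\cA$ is given. A solution allows one to carry reducibility results back and forth between discrete and continuous time.

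We use the operator norm for matrices, and put $|\mu|=\sum|\mu_j|$ and $|\Im\theta|=\max|\Im\theta_j|$. The space $C^\omega_h(\T^d,\cG)$ consists of the bounded holomorphic $\Z^d$-periodic matrix functions on $|\Im\theta|<h$ that are $\cG$-valued at real points. Its norm is $\|F\|_h=\sup_{|\Im\theta|<h}\|F(\theta)\|$.

\subsection{Review of earlier results}

\subsubsection{Continuous and smooth embeddings.}
Outside the analytic category, a cocycle $e^{G(\cdot)}$ is embedded by switching on $G$ with a cut-off function of time; see Chavaudret \cite{C}. For continuous cocycles, see also Chemnitz, Engel and Koltai \cite{CEK}.

\subsubsection{Analytic embeddings of diffeomorphisms.}
Kuksin and P\"oschel \cite{KP} embedded nearly integrable analytic symplectic maps into analytic Hamiltonian flows, with the help of Grauert's embedding theorem. Pronin and Treschev \cite{PT} treated analytic maps of compact manifolds isotopic to the identity, within a given Lie algebra of vector fields, by continuous averaging. For a perturbation of size $\varepsilon$, that method gives an $O(\varepsilon)$ estimate in a smaller complex neighborhood \cite[Section 2.4]{T}.

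\subsubsection{Analytic embeddings of cocycles.}
The closest work is that of You and Zhou \cite[Theorem 1.1]{YZ}. For the five algebras listed above and rationally independent $\omega$, their theorem says the following. If $\|G\|_h=\varepsilon<\epsilon(A,h,|\mu|)$, then $(\mu,e^Ae^{G(\cdot)})$ is the Poincar\'e map of a system $(\omega,\widetilde A+F)$, with $\widetilde A\in\cG$ constant and
\[
\|F\|_{h/(1+|\mu|)}\le c(A,h,|\mu|)\,\varepsilon^{1/2}.
\]
For diagonalizable $A$ they have $\widetilde A=A$ and the exponent $1$. Liang, Zhao and Zhou \cite{LZZ} gave a version with parameters, and Hou, Pan and Zhou \cite{HPZ} applied the theorem to $SO(3,\R)$ cocycles.

The proof in \cite{YZ} puts $A$ in normal form and builds, according to that form, a Banach space of functions with Fourier support on resonant sites. It then inverts the linearized Poincar\'e map on this space and applies the implicit function theorem. Jordan blocks need an extra conjugation depending on $\varepsilon$, which produces the exponent $1/2$. The details are given for $sl(2,\R)$.

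\subsection{Embedding theorem}

\subsubsection{The local embedding theorem.}
We prove the theorem of You and Zhou in the following form.

\begin{Theorem}\label{main}
Let $h,K>0$, $\mu\in\R^{d-1}$ and $A\in\cG$. There is $c=c(\|A\|,h,K)$ with the following property. For every $G\in C^\omega_h(\T^{d-1},\cG)$ with $\|G\|_h\le K$, there is $F\in C^\omega_{h/(1+|\mu|)}(\T^d,\cG)$ such that $(\mu,e^Ae^{G(\cdot)})$ is the Poincar\'e map of $(\omega,A+F)$ and
\[
\|F\|_{h/(1+|\mu|)}\le c\,\|G\|_h .
\]
\end{Theorem}

\begin{Remark}
The case $K=1$ gives \cite[Theorem 1.1]{YZ}, on the same strip, with $\epsilon=1$, with $\widetilde A=A$ for every $A$, and with $\varepsilon$ in place of $\varepsilon^{1/2}$. The estimate also holds in the weighted Fourier norm used in Section 3 of \cite{YZ}; see Remark \ref{fourier}.
\end{Remark}

The idea is to keep the smooth construction, but to replace the cut-off by an entire function $\chi$ which is a step function \emph{at the integers only}. Different periods of time then overlap, and we multiply their contributions in chronological order. The resulting product $V$ grows at most exponentially in time, while $\chi'$ decays like a Gaussian. Hence the series
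\begin{equation}\label{formula}
F(t,\phi+t\mu)=\sum_{n\in\Z}\big(\chi'\,VGV^{-1}\big)(t-n,\phi+n\mu)
\end{equation}
converges, and it turns out to solve the problem.

The ingredients are classical. The path $e^{\chi(t)G}$ comes from the smooth suspension \cite{C}, and $\chi$ is built from Whittaker's cardinal series \cite{W} with a Gaussian factor. Solving a linear difference equation by a one-sided infinite product is the method of Birkhoff \cite{B}, also familiar from Jost solutions in scattering theory. What we add is their combination into \eqref{formula}. No result of the cited papers is used in the proofs.

\subsubsection{A global embedding theorem.}
The same proof gives the following.

\begin{Theorem}\label{global}
Let $\bG\subset GL(m,\C)$ be a closed subgroup with Lie algebra $\cG$, let $\mu\in\R^{d-1}$, and let $\cA:\T^{d-1}\to\bG$ be real analytic. Then $(\mu,\cA)$ is the Poincar\'e map of a system $(\omega,B)$ with $B:\T^d\to\cG$ real analytic if and only if $\cA$ is homotopic in $\bG$ to the constant map $I$.
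\end{Theorem}

\begin{Remark}
For $d=2$ and $\bG=SL(2,\R)$, this answers the Question in Section 1.2.2 of \cite{YZ}. As an existence statement it is a counterpart for cocycles of the theorem of Pronin and Treschev \cite{PT}. Its interest here is that it needs no further estimates.
\end{Remark}

\noindent\textit{Outline of the paper.} Section 2 constructs $\chi$. Theorem \ref{main} is proved in Section 3, and Theorem \ref{global} in Section 4.

\section{Preliminaries}

From now on $t$ is a complex variable and $x=\Re t$.

\begin{Lemma}\label{step}
There is an entire function $\chi$, real on $\R$, such that $\chi(n)=0$ for integers $n\le0$ and $\chi(n)=1$ for integers $n\ge1$. Moreover, on each strip $|\Im t|<h$ we have, with $C=C(h)$,
\[
|\chi'(t)|\le Ce^{-x^2},\qquad |\chi(t)|\le C,\qquad\text{and}\qquad |\chi(t)|\le Ce^{-x^2}\ \text{ if }x\le0 .
\]
\end{Lemma}

\begin{proof}
We correct the error function at the integers. Let $u_n\in\{0,1\}$ be the required value at $n$, and let $E(t)=\int_0^\infty e^{-\pi(t-s)^2}ds$. Then $E$ is entire, $E'(t)=e^{-\pi t^2}$, $E(t)+E(-t)=1$, and $0<E(x)\le e^{-\pi x^2}$ for $x\le 0$. Hence $|u_n-E(n)|\le e^{-\pi n^2}$, and the numbers $c_n=e^{2n^2}(u_n-E(n))$ are absolutely summable. Put
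\[
\chi(t)=E(t)+e^{-2t^2}S(t),\qquad S(t)=\sum_{n\in\Z}c_n\frac{\sin\pi(t-n)}{\pi(t-n)} .
\]
Since $\frac{\sin\pi t}{\pi t}=\int_{-1/2}^{1/2}e^{2\pi it\xi}d\xi$, the function $S$ is entire, and $S$, $S'$ are bounded on each horizontal strip. As $S(n)=c_n$, we have $\chi(n)=u_n$. The first bound follows from $\chi'=e^{-\pi t^2}+e^{-2t^2}(S'-4tS)$. The other two follow by integrating it along horizontal lines from $x=-\infty$, where $\chi$ tends to $0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Write $\cA=e^Ae^G$ and $\varepsilon=\|G\|_h$. A dot means $\partial_t$, and $C$ denotes constants depending only on $\|A\|$, $h$ and $K$. We work on
\[
D=\{(t,\phi)\in\C\times(\C/\Z)^{d-1}:\ |\Im t|<h,\ |\Im\phi|<h\},
\]
which is invariant under the translation
\[
\sigma(t,\phi)=(t-1,\phi+\mu).
\]
Let
\[
H(t,\phi)=e^{\chi(t)G(\phi)},\qquad\text{so that}\qquad H^{-1}\dot H=\chi'(t)G(\phi).
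\]
This function is holomorphic on $D$. By Lemma \ref{step}, and because conjugation by $e^Z$ preserves $\cG$ when $Z\in\cG$, it has the following properties. They are all that the proof uses.
\begin{itemize}
\item[(H1)] $H(n,\phi)=I$ for integers $n\le0$, and $e^AH(n,\phi)=\cA(\phi)$ for integers $n\ge1$.
\item[(H2)] $\|H^{\pm1}\|\le C$ and $\|H^{-1}\dot H\|\le C\varepsilon e^{-x^2}$ on $D$. If $x\le 0$, then also $\|H^{\pm1}-I\|\le Ce^{-x^2}$.
\item[(H3)] At real points, $H\cG H^{-1}\subset\cG$ and $H^{-1}\dot H\in\cG$.
\end{itemize}

\subsection{The infinite product}

\begin{Lemma}\label{product}
There is a holomorphic map $V:D\to GL(m,\C)$ with
\begin{equation}\label{diff}
V=(V\circ\sigma)\,e^AH,\qquad V(0,\phi)=I,
\end{equation}
and such that:
\begin{enumerate}
\item[(a)] $\|V^{\pm1}\|\le Ce^{C|x|}$ on $D$;
\item[(b)] $(\dot VV^{-1})\circ\sigma^N\to A$ locally uniformly as $N\to+\infty$;
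\item[(c)] $V\cG V^{-1}\subset\cG$ at real points.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $R=e^{tA}He^{-tA}$. By (H2), $\|R^{\pm1}-I\|\le Ce^{C|x|-x^2}$ for $x\le0$. So the two series $\sum_{n\ge0}\|R^{\pm1}\circ\sigma^n-I\|$ converge locally uniformly on $D$. Their sums are at most $C$ for $x\le0$, and tend to $0$ uniformly as $x\to-\infty$. Since $\|\prod(I+Z_n)-I\|\le\exp(\sum\|Z_n\|)-1$, the product
\[
Q=\lim_{N\to\infty}(R\circ\sigma^N)\cdots(R\circ\sigma)\,R
\]
converges locally uniformly, and so do the inverses of its partial products. Thus $Q$ is holomorphic and invertible, $\|Q^{\pm1}\|\le C$ for $x\le0$, and $Q\circ\sigma^N\to I$ locally uniformly. Put
\[
V=Qe^{tA}.
\]
The identity $Q=(Q\circ\sigma)R$ is the first equation of \eqref{diff}. The second holds because, by (H1), every factor of $Q$ equals $I$ at $t=0$.

The bound (a) is clear for $x\le0$. For $x>0$, apply \eqref{diff} $\lceil x\rceil$ times and use $\|(e^AH)^{\pm1}\|\le C$. For (b), note that $\dot VV^{-1}=\dot QQ^{-1}+QAQ^{-1}$, and that $\dot Q\circ\sigma^N\to0$ locally uniformly by Cauchy's estimate. Finally, at real points, conjugation by $e^{tA}$ and by each factor of $Q$ preserves the closed set $\cG$. This gives (c).
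\end{proof}

\subsection{Construction of the system}
Let $Y=\dot VV^{-1}$. Differentiating \eqref{diff} in $t$, we get
\begin{equation}\label{cob}
Y-Y\circ\sigma=f,\qquad\text{where}\quad f=V(H^{-1}\dot H)V^{-1}.
\end{equation}
By (H2) and (a), $\|f\|\le C\varepsilon e^{C|x|-x^2}$ on $D$. Therefore
\[
X=\sum_{n\in\Z}f\circ\sigma^n
\]
converges locally uniformly to a holomorphic function on $D$, with $\|X\|\le C\varepsilon$ and $X\circ\sigma=X$. By (H3) and (c), $X$ is $\cG$-valued at real points. For $\theta=(\theta_1,\widetilde\theta)$ define
\[
F(\theta_1,\widetilde\theta)=X(\theta_1,\widetilde\theta-\theta_1\mu);
\]
this is formula \eqref{formula}. If $|\Im\theta|<h/(1+|\mu|)$, then $(\theta_1,\widetilde\theta-\theta_1\mu)\in D$. The function $F$ is $\Z^{d-1}$-periodic in $\widetilde\theta$, and it is $1$-periodic in $\theta_1$ because $X\circ\sigma=X$. Hence
\[
F\in C^\omega_{h/(1+|\mu|)}(\T^d,\cG),\qquad \|F\|_{h/(1+|\mu|)}\le C\varepsilon .
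\]

\subsection{The Poincar\'e map}
Fix $\phi\in\T^{d-1}$. Since $F(t,\phi+t\mu)=X(t,\phi)$, it remains to show that the transition matrix of
\begin{equation}\label{limit}
\dot y=(A+X(t,\phi))y
\end{equation}
from $t=0$ to $t=1$ is $\cA(\phi)$. By \eqref{cob} and (b),
\begin{equation}\label{tele}
Y\circ\sigma^{-N}=Y\circ\sigma^N+\sum_{n=-N}^{N-1}f\circ\sigma^n\ \longrightarrow\ A+X\qquad(N\to+\infty),
\end{equation}
uniformly for $t\in[0,1]$. The equation $\dot y=(Y\circ\sigma^{-N})(t,\phi)\,y$ has the fundamental solution $(V\circ\sigma^{-N})(t,\phi)$, which by \eqref{diff} equals
\[
V(t,\phi)\,\big[e^AH(t+1,\phi-\mu)\cdots e^AH(t+N,\phi-N\mu)\big].
\]
By (H1), the bracket has the same value at $t=0$ and at $t=1$. So, for every $N$, the transition matrix of this equation from $0$ to $1$ is
\[
V(1,\phi)V(0,\phi)^{-1}=V(0,\phi+\mu)\,e^AH(1,\phi)=\cA(\phi).
\]
Solutions of linear differential equations depend continuously on the coefficients. By \eqref{tele}, the transition matrix of \eqref{limit} is therefore $\cA(\phi)$ as well. This proves Theorem \ref{main}. \qed

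\begin{Remark}\label{fourier}
The same $F$ satisfies the estimate of Theorem \ref{main} in the norm $|G|_h=\sum_k\|\widehat G(k)\|e^{2\pi|k|h}$, where $|k|=\sum|k_j|$, provided that $|G|_h\le K$.

Indeed, this is a Banach algebra norm which is invariant under real translations of $\phi$. The bounds on $H$, $V$ and $X$ used only these two facts and Lemma \ref{step}, which holds on every strip. So $t\mapsto X(t,\cdot)$ is entire, and $|X(t,\cdot)|_h\le C|G|_h$ for $|\Im t|\le b:=h+1$. Let $X_k(t)$ be the Fourier coefficients of $X(t,\cdot)$. For $(l,k)\in\Z\times\Z^{d-1}$ and $\nu=l+\langle k,\mu\rangle$, we have
\[
\widehat F(l,k)=\int_0^1X_k(t)e^{-2\pi i\nu t}dt .
\]
The integrand is $1$-periodic because $X\circ\sigma=X$. Shifting the contour gives
\[
\|\widehat F(l,k)\|\le e^{-2\pi b|\nu|}\sum_{\pm}\int_0^1\|X_k(s\pm ib)\|\,ds .
\]
For $r=h/(1+|\mu|)$ we have $r(|l|+|k|)\le h|\nu|+h|k|$. Also $\sum_le^{-2\pi|\nu|}\le2$ for each $k$. Summing over $l$ and then over $k$, we obtain $|F|_r\le4C|G|_h$.
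\end{Remark}

\section{Global embedding results}

We first recall a standard factorization, and then apply Section 3 to it.

\begin{Lemma}\label{factor}
Let $\bG$ be as in Theorem \ref{global}, and let $\cA:\T^{d-1}\to\bG$ be real analytic and homotopic in $\bG$ to $I$. Then $\cA=e^{G_1}\cdots e^{G_p}$ for some $h>0$ and some $G_1,\dots,G_p\in C^\omega_h(\T^{d-1},\cG)$.
\end{Lemma}

\begin{proof}
As $\bG$ is closed, there is $\delta\in(0,1)$ such that the power series logarithm maps $\{g\in\bG:\|g-I\|<\delta\}$ into $\cG$. Let $\cA_s$, $0\le s\le1$, be a homotopy from $I$ to $\cA$. For large $q$, the maps $g_j=\log(\cA_{(j-1)/q}^{-1}\cA_{j/q})$ are continuous and $\cG$-valued, and $\cA=e^{g_1}\cdots e^{g_q}$. Choose $\cG$-valued trigonometric polynomials $G_j$ so close to $g_j$ that $(e^{G_1}\cdots e^{G_q})^{-1}\cA$ is within $\delta$ of $I$ on $\T^{d-1}$. The logarithm $G_{q+1}$ of this map is real analytic and $\cG$-valued, so it lies in $C^\omega_h(\T^{d-1},\cG)$ for some $h>0$. Take $p=q+1$.
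\end{proof}

\noindent\textbf{Proof of Theorem \ref{global}.}
If $\cA=\Phi^1$, then $\Phi^t$, $0\le t\le1$, is a homotopy in $\bG$ from $I$ to $\cA$. Conversely, take $G_1,\dots,G_p$ from Lemma \ref{factor}, and put
\[
A=0,\qquad H(t,\phi)=e^{\chi(t)G_1(\phi)}\cdots e^{\chi(t)G_p(\phi)} .
\]
Then
\[
H^{-1}\dot H=\chi'\sum_{j=1}^pP_j^{-1}G_jP_j,\qquad P_j=e^{\chi G_{j+1}}\cdots e^{\chi G_p},\quad P_p=I.
\]
By Lemma \ref{step}, (H1)--(H3) hold with $\varepsilon=1$ and with $C$ depending on $h$ and the $G_j$. Sections 3.1--3.3 use nothing else about $H$. They give $F\in C^\omega_{h/(1+|\mu|)}(\T^d,\cG)$ such that $(\mu,\cA)$ is the Poincar\'e map of $(\omega,F)$. \qed

\end{document}
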